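\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Symmetrization on HDX: The Optimal Expansion Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain's symmetrization theorem says that, up to noise, attaching random signs $r_S$ to the Efron--Stein components $f^{=S}$ of a function on a product space preserves its $q$-norm. Hopkins extended the theorem to $d$-partite high dimensional expanders (HDX) with expansion $\gamma\le 2^{-\Omega_q(d)}$.

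We show that the expansion needed is exponential in the \emph{degree} and only linear in the dimension. For every $1<q<\infty$ and $k\le d$, as soon as $\gamma\le 2^{-\Omega_q(k)}/d$,
\[
(1-o(1))\Big\|\sum_{|S|\le k}c_q^{|S|}r_Sf^{=S}\Big\|_q\le \norm{f^{\le k}}_q\le (1+o(1))\Big\|\sum_{|S|\le k}2^{|S|}r_Sf^{=S}\Big\|_q .
\]
The case $k=d$ gives Hopkins' theorem. Both the factor $2^{-\Omega(k)}$ and the factor $1/d$ are necessary. In particular, the untruncated theorem is false under subexponential expansion, although we prove that one of its halves, in noise form, holds on every partite complex. Under the same hypothesis on $\gamma$ we obtain the global Bonami lemma for all real $q\ge2$ with the sharp constant $O(q/\log q)^k$, closing the logarithmic gap between HDX and products.

The proof expands the noise operator in a series around the sequential sweep, and bounds each term by letting the noise rates be complex.
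\end{abstract}

\section{Introduction}

Many structure theorems for functions on product spaces are proved by reduction to the boolean cube. Symmetrization \cite{Bou80} is the basic such reduction. It underlies Bourgain's sharp threshold theorem \cite[Chapter 10]{OD14} and the O'Donnell--Zhao proof of global hypercontractivity \cite{Zhao21}.

Product spaces are dense, and applications in complexity often call for sparse substitutes such as high dimensional expanders. Following the first hypercontractive inequalities for HDX \cite{BHKL22,GLL22}, Hopkins \cite{Hop24} carried symmetrization over to this setting and deduced a global Bonami lemma that is sharp up to a logarithm. His results need the expansion parameter to be exponentially small in the dimension, even when they are applied only to low-degree components. \emph{How much expansion does symmetrization really need?}

We answer this question at every degree. At degree $k$ the threshold is $2^{-\Theta(k)}/d$. Thus expansion of order $1/d$ suffices at constant degree, and polynomial expansion suffices up to degree $O(\log d)$. We also remove the logarithm from the Bonami lemma.

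\subsection{Background}

\paragraph{High Dimensional Expanders:} A \emph{$d$-partite complex} $X$ is a finitely supported distribution on tuples $x=(x_1,\dots,x_d)$. Norms are taken with respect to this distribution. The \emph{link} of a feasible value $x_S$ is the conditional law of the remaining coordinates, and $f|_{x_S}$ is the restriction of $f$ to it. We call $X$ a \emph{$\gamma$-product} \cite{GLL22} if, in $X$ and in each link, any function of one coordinate and any function of another have correlation at most $\gamma$. Links of $\gamma$-products are $\gamma$-products.

\paragraph{Fourier Analysis and Symmetrization:} Let $E_Rf=\Ex[f\mid x_R]$. The \emph{Efron--Stein components} of $f$ are $f^{=S}=\sum_{R\subseteq S}(-1)^{|S\setminus R|}E_Rf$. For $u\in\C^d$ put $u_S=\prod_{i\in S}u_i$ and
\[
T_uf=\sum_{S\subseteq[d]}u_Sf^{=S},\qquad T_u^{=k}f=\sum_{|S|=k}u_Sf^{=S},\qquad T_u^{\le k}f=\sum_{|S|\le k}u_Sf^{=S}.
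\]
Vectors are multiplied coordinate-wise, and scalars stand for constant vectors. So $T_\rho$ is the noise operator, $f^{=k}=T_1^{=k}f$ and $f^{\le k}=T_1^{\le k}f$. The letter $r$ always denotes a uniform element of $\{\pm1\}^d$, and the norm of a function involving $r$ is taken over both $r$ and $x$. The \emph{symmetrization} of $f$ is $\tilde f=T_rf$. Hopkins' theorem \cite[Theorem 1.1]{Hop24} states that if $\gamma\le2^{-\Omega_q(d)}$, then
\begin{equation}\label{eq:hopkins}
(1-o_\gamma(1))\norm{\widetilde{T_{c_q}f}}_q\le\norm f_q\le(1+o_\gamma(1))\norm{\widetilde{T_2f}}_q .
\end{equation}

\subsection{Results}

Our main result replaces the dimension in the exponent by the degree.

\begin{theorem}[The Symmetrization Theorem]\label{thm:main}
For every $1<q<\infty$ there are $c_q,C_q>0$ with the following property. Let $1\le k\le d$ and $0<\varepsilon\le\frac12$, and let $X$ be a $d$-partite $\gamma$-product with $\gamma\le(\varepsilon2^{-k})^{C_q}/d$. Then every $f:X\to\R$ satisfies
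\[
(1-\varepsilon)\norm{T^{\le k}_{c_qr}f}_q\le\norm{f^{\le k}}_q\le(1+\varepsilon)\norm{T^{\le k}_{2r}f}_q .
\]
Moreover, $(1-\varepsilon)\norm{T^{\le k}_{c_qr}f}_q\le\norm f_q$.
\end{theorem}

On a product, $T_{\rho r}f=\widetilde{T_\rho f}$. For $k=d$ our hypothesis makes the difference between the two negligible, so Theorem~\ref{thm:main} contains \eqref{eq:hopkins} (see Section~\ref{sec:sym}). We do not optimize the dependence of $c_q$ and $C_q$ on $q$.

When it is written in the usual noise form, half of the untruncated theorem needs no expansion and has no error term.

\begin{theorem}[Symmetrization without Expansion]\label{thm:free}
On every partite complex, $\norm{T_{1/2}f}_q\le\norm{\tilde f}_q$ for all $f$ and all $1\le q\le\infty$.
\end{theorem}

One might hope that the other half holds at all degrees for $\gamma=1/\mathrm{poly}(d)$. It does not. Let $\rho_q(k,\gamma,d)$ be the largest $\rho\in[0,1]$ such that $\norm{T^{\le k}_{\rho r}f}_q\le2\norm f_q$ for every function on every $d$-partite $\gamma$-product.

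\begin{theorem}[The Optimal Noise Rate]\label{thm:rate}
For every $1<q<\infty$ there is $\delta_q>0$ such that the following holds for all $1\le k\le d$ and $0<\gamma\le\delta_q/d$. Put $\ell=\ln\frac1{\gamma d}$ and $\kappa=2+\min\{k/\ell,\sqrt{d/\ell}\}$. Then
\[
\kappa^{-O_q(1)}\le\rho_q(k,\gamma,d)\le O_q(\kappa^{-1/2}),\qquad\text{and}\qquad\rho_2(k,\gamma,d)=\Theta(\kappa^{-1/2}).
\]
If instead $1/d\le\gamma\le\frac12$, then $\rho_q(k,\gamma,d)\le O_q((\gamma d)^{-1/2})$.
\end{theorem}

Since $\kappa=O(1)$ exactly when $\ell=\Omega(k)$, the hypothesis of Theorem~\ref{thm:main} is optimal up to the constant in the exponent. Without truncation, the best rate for $q=2$ has order $\min\{1,(\ell/d)^{1/4}\}$. For $q\neq2$ we do not determine the exact power of $\kappa$. Proposition~\ref{prop:literal} shows that \eqref{eq:hopkins}, in its literal form, also needs exponentially small $\gamma$.

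As an application we prove the sharp global Bonami lemma.

\begin{theorem}[Sharp Global Hypercontractivity]\label{thm:bonami}
There is an absolute constant $C$, and for each real $q\ge2$ a constant $C_q$, such that the following holds. If $1\le k\le d$ and $X$ is a $d$-partite $\gamma$-product with $\gamma\le2^{-C_qk}/d$, then every $f:X\to\R$ satisfies
\[
\norm{f^{\le k}}_q\le\Big(\frac{Cq}{\log q}\Big)^k\norm f_2^{2/q}\max_{|S|\le k,\,x_S}\norm{f|_{x_S}}_2^{1-2/q}.
\]
\end{theorem}

Hopkins \cite[Theorem 1.2]{Hop24} obtained the constant $(500q)^k$, for even $q$ and $\gamma\le2^{-\tilde\Omega(qd)}$. The order $q/\log q$ is optimal already on products \cite{KLM23}. Section~\ref{sec:lower} shows that the exponential dependence of $\gamma$ on $k$ is needed here too, for $k$ below a small multiple of $d$. The explicit $\gamma$-products of \cite{LSV05} used in \cite{Hop24} have support $n\gamma^{-O(d^2)}$ in $[n]^d$. So Theorems~\ref{thm:main} (for fixed $\varepsilon$) and \ref{thm:bonami} hold on explicit sets of size $n\cdot2^{O_q(d^2(k+\log d))}$, compared with $n\cdot2^{O_q(d^3)}$ before.

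\subsection{Further Related Work}

\paragraph{Analysis on HDX:} Gur, Lifshitz and Liu \cite{GLL22} developed the approximate Efron--Stein decomposition of $\gamma$-products, with error terms $2^{O(d)}\gamma$. The case $q=2$ of Theorem~\ref{thm:rate} shows that approximate Parseval really does need exponentially small $\gamma$. More recently, Hopkins \cite{Hop26} proved KKL-type theorems under much weaker expansion by local-to-global methods. Those results concern expansion of sets rather than $q$-norms of Efron--Stein components.

\paragraph{Coordinate-Wise Methods:} We take two ideas from \cite{Hop24}: comparing $T_u$ with a product of one-coordinate operators, and passing from $L^2$ to $L^q$ by interpolation. At $u=0$ this product is the sequential sweep. Alev and Parzanchevski \cite{AP23} bounded its second singular value by $O(\gamma d)$; this is Lemma~\ref{lem:l2}(a) below, and we include a proof for completeness. Lemma~\ref{lem:contract} is a complex version of \cite[Lemma 10.43]{OD14}.

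\paragraph{Sharp Moment Bounds:} Keller, Lifshitz and Marcus \cite{KLM23} proved sharp global hypercontractivity on products. The route to hypercontractivity through symmetrization is from \cite{Zhao21,Hop24}. We combine it with an iterated Rosenthal inequality, as in the theory of $U$-statistics \cite{GLZ00}. For independent variables, the order $q/\log q$ of Rosenthal's constant is due to \cite{JSZ85}.

\subsection{Technical Overview}

\paragraph{The Sweep:} Let $W_u$ apply noise to the coordinates one after another. On every complex, $W_u$ contracts $L^q$ for $u$ in a complex domain that contains $[0,1]^d$ and a polydisc around $0$. We show that on a $\gamma$-product the defect $D(u)=W_{u^2}-W_u^2$ is small throughout this domain, once $\gamma d$ is small.

\paragraph{From the Sweep to Efron--Stein:} The operators $T_u$ and $W_u$ are close on $\{0,1\}^d$. Extrapolating this to negative $u$ by the triangle inequality costs $2^{\Theta(d)}$, which is the loss in \cite{Hop24}. We instead write $T_u-W_u$, on $\{0,1\}^d$, as an exact power series in $D(u)$. Its $n$th term is exponentially small and has degree $2n$ in each variable. Making it multilinear shrinks the polydisc by a factor $\mathrm{poly}(n)$, with no dependence on $d$. Reading off degree $k$ then costs $n^{O(k)}$, which the exponential decay absorbs.

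\paragraph{The Lower Bounds:} Conditional expectations are ratios. For a density $1-\beta\cos(\lambda\sum_i x_i)$ on the cube, expanding the denominator creates all the harmonics $n\lambda$. The harmonic with $n\approx k/\ell$ has large weight at degree $k$.

\section{Preliminaries}

We write $\bar q=\max\{q,q/(q-1)\}$, $\delta=\gamma d$ and $\ell=\ln(1/\delta)$, and we may assume $\gamma>0$. Function spaces are complex in Sections~\ref{sec:sweep}--\ref{sec:sym} and real afterwards. By inclusion--exclusion, $E_Rf=\sum_{S\subseteq R}f^{=S}$. Thus $u\mapsto T_u$ is the multilinear map with $T_{1_R}=E_R$, that is,
\begin{equation}\label{eq:multilinear}
T_u=\sum_{R\subseteq[d]}u_R(1-u)_{[d]\setminus R}\,E_R .
\end{equation}

We use two standard forms of Bonami's inequality \cite[Chapter 9]{OD14}. For $h=\sum_Sa_Sr_S$ with real coefficients and $1<q<\infty$,
\begin{equation}\label{eq:cube}
\Big(\sum_{|S|=k}a_S^2\Big)^{1/2}\le\bar q^{k/2}\norm h_q,\qquad\text{and}\qquad\norm h_q\le\bar q^{k/2}\norm h_2\ \text{ if }\deg h\le k .
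\end{equation}
Besides Cauchy's estimate and Riesz--Thorin interpolation, we need three classical facts about a complex polynomial $G$ of degree at most $m$.
\begin{itemize}
\item \emph{Carath\'eodory.} If $\re G\ge0$ on the disc $|z-t|\le\varrho$, then $|G'(t)|\le2\re G(t)/\varrho$.
\item \emph{Markov.} $\max_{[0,1]}|G'|\le2m^2\max_{[0,1]}|G|$.
\item \emph{Rogosinski.} If $|G|\le1$ for $|z|\le1$, then every Taylor partial sum of $G$ at $0$ has modulus at most $1$ for $|z|\le\frac12$.
\end{itemize}
The bounds of Cauchy and Rogosinski extend to vector-valued polynomials by applying linear functionals.

\section{Coordinate-Wise Analysis with Complex Noise}\label{sec:sweep}

Let $P_i=E_{[d]\setminus\{i\}}$, $L_i=I-P_i$ and $T^i_z=P_i+zL_i$. Note that $T^i_zT^i_w=T^i_{zw}$ and $(T_z^i)^*=T^i_{\bar z}$. The \emph{sweep} is
\[
W_u=T^d_{u_d}\cdots T^1_{u_1}.
\]
We write $W_u^{=k}$ and $W_u^{\le k}$ for its parts of degree $k$ and of degree at most $k$ in $u$. Fix $1<q<\infty$ and let $c=1/(16\bar q)$. We use two domains:
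\[
\cD=\mathrm{conv}\big(\{1\}\cup\{|z|\le c\}\big)\quad\subseteq\quad\cH=\{|z-\tfrac14|\le\tfrac34\}.
\]

\begin{lemma}[Contraction]\label{lem:contract}
On any partite complex, $\norm{T^i_z}_p\le1$ whenever $z\in\cD$ and $\bar p\le2\bar q$.
\end{lemma}
\begin{proof}
By convexity and duality we may take $p\ge2$ and $|z|\le1/(8p)$. After conditioning on the other coordinates, we must show $\Ex|a+zY|^p\le\Ex|a+Y|^p$ when $\Ex Y=0$. This is clear for $a=0$, so let $a=1$. It suffices to show $b(zy)\le b(y)$ for $b(y)=|1+y|^p-1-p\re y$.

Put $s=|y|$. The second derivative of $t\mapsto|1+ty|^p$ lies between $p$ and $p(p-1)$ times $s^2|1+ty|^{p-2}$. Taylor's formula gives
\[
b(zy)\le\frac{s^2}{128}\Big(1+\frac s{8p}\Big)^{p-2},\qquad b(y)\ge ps^2\int_0^1(1-t)|1-ts|^{p-2}\,dt .
\]
If $s\le8$, the first bound is at most $es^2/128$, while the range $t\le1/(8p)$ gives $b(y)\ge s^2/24$. If $s>8$, the first bound is at most $s^2(s/4)^{p-2}/128$, while the range $t\ge\frac12$ gives $b(y)\ge s^2(s/4)^{p-2}/4$.
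\end{proof}

\begin{lemma}[Approximate Semigroup Law]\label{lem:l2}
Let $X$ be a $\gamma$-product with $\delta\le\frac15$.
\begin{enumerate}
\item[(a)] If $K$ is the product of the $P_i$ with $i\notin R$, in any order, then $\norm{K-E_R}_2\le10\delta$.
\item[(b)] For all $\xi,\zeta\in\cH^d$ we have $\norm{W_\xi W_\zeta-W_{\xi\zeta}}_2=O(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All norms in this proof are $2$-norms. We first record estimates for commutators and for paths.

\emph{Commutators.} For $i\ne j$ let $Q=P_i-E_{[d]\setminus\{i,j\}}$ and $Q'=P_j-E_{[d]\setminus\{i,j\}}$. In a link with free coordinates $i,j$, these project onto the mean-zero functions of $x_j$ and of $x_i$ respectively. So $\norm{QQ'}\le\gamma$. Since $Q'=Q'L_i+Q'Q$, and symmetrically for $Q$,
\[
\norm{Q'g}\le\norm{L_ig}+\gamma\norm{Qg},\qquad\norm{Qg}\le\norm{L_jg}+\gamma\norm{Q'g}.
\]
As $[P_i,P_j]=QQ'-Q'Q$, it follows that
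\begin{align}
\norm{[P_i,P_j]g}&\le2\gamma(\norm{L_ig}+\norm{L_jg}),\label{eq:comm1}\\
|\langle[P_i,P_j]f,g\rangle|&\le\gamma\big(\norm{L_if}\norm{L_jg}+\norm{L_jf}\norm{L_ig}\big)+6\gamma^2\qquad(\norm f,\norm g\le1).\label{eq:comm2}
\end{align}

\emph{Paths.} A \emph{path} is a sequence $g_0,\dots,g_N$ with $g_a=T^{i_a}_{z_a}g_{a-1}$ and $z_a\in\cH$. For $z\in\cH$ we have $|1-z|\le\frac32$ and $|1-z|^2\le3(1-|z|^2)$. Also $\norm g^2-\norm{T^i_zg}^2=(1-|z|^2)\norm{L_ig}^2$. Hence
\begin{equation}\label{eq:energy}
\sum_a|1-z_a|^2\norm{L_{i_a}g_{a-1}}^2\le3\big(\norm{g_0}^2-\norm{g_N}^2\big).
\end{equation}
Commuting $L_j$ past one step and using \eqref{eq:comm1} gives
\[
\norm{L_jg_a}\le(1+3\gamma)\norm{L_jg_{a-1}}+2\gamma|1-z_a|\norm{L_{i_a}g_{a-1}}.
\]
Since $(1+3\gamma)^d\le2$, Cauchy--Schwarz and \eqref{eq:energy} yield, for $N\le d$,
\begin{equation}\label{eq:drift}
\norm{L_jg_N}\le2\norm{L_jg_0}+7\gamma\sqrt d\,\big(\norm{g_0}^2-\norm{g_N}^2\big)^{1/2}.
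\end{equation}

\emph{Part (a).} Because $\gamma<1$, a function of $x_{U\cup\{i\}}$ that is also a function of $x_{U\cup\{j\}}$ is a function of $x_U$. By induction, the ranges of the $P_i$ with $i\notin R$ intersect in the range of $E_R$. So $K^n\to E_R$ by the von Neumann--Halperin theorem on cyclic products of orthogonal projections.

Let $\Delta_n=\norm{K^nf}^2-\norm{K^{n+1}f}^2$, and follow the path that applies $K$ repeatedly. A step $P_j$ at $g$ lowers the squared norm by $\norm{L_jg}^2$, and its output is killed by $L_j$. Apply \eqref{eq:drift} between consecutive occurrences of $P_j$ and sum over $j$. This gives $\Delta_{n+1}\le49\delta^2(\Delta_n+\Delta_{n+1})$. Therefore $\norm{Kf-E_Rf}^2=\sum_{n\ge1}\Delta_n\le98\delta^2\norm f^2$.

\emph{Part (b).} Let $A_i=T^i_{\zeta_i}$ and $B_i=T^i_{\xi_i}$. In the word $B_d\cdots B_1A_d\cdots A_1$, for $j=1,2,\dots$ in turn, move $B_j$ to the right until it is next to $A_j$. For unit vectors $f,g$ this gives
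\[
\langle(W_\xi W_\zeta-W_{\xi\zeta})f,g\rangle=\sum_{j<i}(1-\xi_j)(1-\zeta_i)\langle[P_j,P_i]f_{ij},g_{ij}\rangle,
\]
where
\begin{align*}
f_j&=A_j(B_{j-1}A_{j-1})\cdots(B_1A_1)f, & f_{ij}&=A_{i-1}\cdots A_{j+1}f_j,\\
g_j&=B_{j+1}^*\cdots B_d^*g, & g_{ij}&=A_{i+1}^*\cdots A_d^*g_j.
\end{align*}
For fixed $j$ the $f_{ij}$ lie on one path, so $\sum_i|1-\zeta_i|^2\norm{L_if_{ij}}^2\le3$ by \eqref{eq:energy}. The $f_j$ also lie on one path, so $\sum_j|1-\xi_j|^2\norm{L_jf_j}^2\le3$. By \eqref{eq:drift}, $\norm{L_jf_{ij}}\le2\norm{L_jf_j}+7\gamma\sqrt d$. Hence
\[
\sum_{j<i}|1-\zeta_i|^2\norm{L_if_{ij}}^2\le3d,\qquad\sum_{j<i}|1-\xi_j|^2\norm{L_jf_{ij}}^2=O(d+\gamma^2d^3)=O(d).
\]
The same argument gives the same bounds for the $g_{ij}$. By \eqref{eq:comm2} and Cauchy--Schwarz, the inner product is $O(\gamma d+\gamma^2d^2)=O(\delta)$.
\end{proof}

From here through Section~\ref{sec:hyp}, a $\gamma$-product is assumed to have $\delta\le\delta_q$ for a small enough $\delta_q$. We put $\eta=\delta^{1/(2\bar q)}$, and may assume $\eta\le1/64$.

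\begin{corollary}\label{cor:lq}
Let $\bar t\le\bar q$. For all $\xi,\zeta\in\cD^d$ and $A,B\subseteq[d]$,
\[
\norm{W_\xi W_\zeta-W_{\xi\zeta}}_t\le\eta\qquad\text{and}\qquad\norm{E_AE_B-E_{A\cap B}}_t\le\eta .
\]
The same holds in every link.
\end{corollary}
\begin{proof}
Let $K$ apply first the $P_i$ with $i\notin B$ and then those with $i\in B\setminus A$. Then $E_AE_B-E_{A\cap B}=E_A(K-E_{A\cap B})E_B$. So both operators have $2$-norm $O(\delta)$. By Lemma~\ref{lem:contract} and Jensen's inequality, both have $p$-norm at most $2$ when $\bar p=2\bar q$. Interpolating to $t$ puts weight at least $1/\bar q$ on $L^2$, and $2\cdot O(\delta)^{1/\bar q}\le\eta$.
\end{proof}

\section{Fourier Analysis from the Sweep}

The next proposition is the key step. Its error depends on $d$ only through $\gamma d$.

\begin{proposition}[Degree-Wise Decorrelation]\label{prop:key}
For all $k\ge0$ and $\norm u_\infty\le1$,
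\[
\norm{T_u^{=k}-W_u^{=k}}_q\le2\sqrt\eta\,(2+k/\ell)^{O_q(k)}.
\]
\end{proposition}

For a polynomial $\Phi$ on $\C^d$ with values in a normed space, let $\ML\Phi$ be the multilinear polynomial that agrees with $\Phi$ on $\{0,1\}^d$.

\begin{lemma}[Multilinearization]\label{lem:ml}
Suppose $\Phi$ has degree at most $m\ge1$ in each variable. If $\norm u_\infty\le(2m)^{-5/c}$, then $\norm{\ML\Phi(u)}\le\sup_{\cD^d}\norm\Phi$.
\end{lemma}
\begin{proof}
The map $\ML$ can be applied one variable at a time, so it suffices to treat $d=1$. By applying a linear functional and rescaling, we may assume that $\Phi$ is scalar, $|\Phi|\le1$ on $\cD$, and $\Phi(0)=a\in[0,1]$.

Let $G=1-\Phi$. For $0\le t<1$, the disc of radius $c(1-t)$ around $t$ lies in $\cD$, where $\re G\ge0$. Carath\'eodory's inequality gives $|G'(t)|\le2|G(t)|/(c(1-t))$. By Gr\"onwall's inequality,
\[
|G(t)|\le(1-a)(1-t)^{-2/c}.
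\]
Let $H=\max_{[0,1]}|G|$. By Markov's inequality, $G$ varies by at most $H/2$ on $[1-\frac1{4m^2},1]$. So $H\le2(1-a)(2m)^{4/c}$. Finally,
\[
|\ML\Phi(u)|=|a+u(G(0)-G(1))|\le a+4|u|(2m)^{4/c}(1-a)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $D(\zeta)=W_{\zeta^2}-W_\zeta^2$. It has degree at most $2$ in each variable, and $\norm{D(\zeta)}_q\le\eta$ on $\cD^d$ by Corollary~\ref{cor:lq}.

Fix $R$ and put $N=W_{1_R}-E_R$. Then $NE_R=E_RN=0$, so $D(1_R)=N-N^2$. Also $\norm N_2\le\frac15$ by Lemma~\ref{lem:l2}(a). The Catalan numbers $\alpha_n=\frac1n\binom{2n-2}{n-1}\le4^{n-1}$ satisfy the power series identity $z=\sum_{n\ge1}\alpha_n(z-z^2)^n$. We may substitute $N$, because $\frac15+\frac1{25}<\frac14$. This gives $E_R=W_{1_R}-\sum_n\alpha_nD(1_R)^n$ for every $R$. Taking multilinear extensions,
\begin{equation}\label{eq:series}
T_u=W_u-\sum_{n\ge1}\alpha_n\ML(D^n)(u).
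\end{equation}
By Lemma~\ref{lem:ml}, $\norm{\ML(D^n)(zu)}_q\le\eta^n$ for $|z|\le(4n)^{-5/c}$. Cauchy's estimate in $z$ now gives
\[
\norm{T_u^{=k}-W_u^{=k}}_q\le\sum_{n\ge1}4^{n-1}\eta^n(4n)^{5k/c}\le2\sqrt\eta\,\max_{n\ge1}\ e^{-n\ell/(4\bar q)}(4n)^{5k/c}.
\]
The maximum is at most $(2+k/\ell)^{O_q(k)}$, since $e^{-bn}n^a\le(a/b)^a$ for $a,b>0$.
\end{proof}

In $L^2$ the larger domain $\cH$ is available, and it gives the exact exponent.

\begin{proposition}[Bessel Inequality]\label{prop:bessel}
For $k\ge1$ we have $\sum_{|S|=k}\norm{f^{=S}}_2^2\le O(1+k/\ell)^k\norm f_2^2$.
\end{proposition}
\begin{proof}
Let $\omega$ be harmonic measure on the circle $\partial\cH$ seen from $0$. Its density with respect to normalized arc length is at least $\frac12$. Let $\Phi$ be a Hilbert-valued polynomial of degree at most $m$ in one variable. Cauchy--Schwarz and Parseval on the circle give $\norm{\Phi(1)-\Phi(0)}^2\le2(m+1)\int\norm{\Phi-\Phi(0)}^2d\omega$. Since $\int\Phi\,d\omega=\Phi(0)$,
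\[
\norm{\Phi(0)}^2+\frac{\norm{\Phi(1)-\Phi(0)}^2}{2m+2}\le\int\norm\Phi^2d\omega .
\]
Now let $\Phi$ have $d$ variables and degree at most $m$ in each, and write $\ML\Phi=\sum_Su_S\Phi_S$. Applying the last inequality in each variable gives $\sum_S(2m+2)^{-|S|}\norm{\Phi_S}^2\le\sup_{\cH^d}\norm\Phi^2$. Use this for $W_\zeta f$ and for each $D(\zeta)^nf$. By \eqref{eq:series} and Lemma~\ref{lem:l2}(b),
\[
\Big(\sum_{|S|=k}\norm{f^{=S}}_2^2\Big)^{1/2}\le\Big(2^k+\sum_{n\ge1}O(\delta)^n(6n)^{k/2}\Big)\norm f_2\le O(1+k/\ell)^{k/2}\norm f_2.\qedhere
\]
\end{proof}

\section{The Symmetrization Theorem}\label{sec:sym}

We begin with the inequality that needs no expansion.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Given $r$, let $R=\{i:r_i=1\}$. In the expansion \eqref{eq:multilinear} of $T_r$, only supersets of $R$ have nonzero coefficients, and the coefficients sum to $1$. Hence $E_RT_r=E_R$. Since $R$ is a uniformly random set, $T_{1/2}f=\Ex_r[E_RT_rf]$. Now apply Jensen's inequality.
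\end{proof}

In the proofs of Theorems~\ref{thm:main} and \ref{thm:bonami} we take $C_q$ large enough that $\delta\le\delta_q$ and $\ell\ge k$. We write $\nu$ for any quantity bounded by $2^{O_q(k)}\delta^{\Omega_q(1)}$; its value may change from line to line. By increasing $C_q$ we can make each such quantity at most $\varepsilon/2$.

The main step is an approximate eigenvector relation whose error is relative to $f^{\le k}$, rather than to $f$.

\begin{lemma}\label{lem:eigen}
For $\xi\in\cD^d$ and $\norm u_\infty\le2$ we have $\norm{W_\xi T_u^{\le k}f-T^{\le k}_{\xi u}f}_q\le\nu\norm{f^{\le k}}_q$.
\end{lemma}
\begin{proof}
Let $\norm v_\infty\le4$. By Corollary~\ref{cor:lq}, $\norm{W_\xi W_{zv}-W_{z\xi v}}_q\le\eta$ for $|z|\le c/4$. Cauchy's estimate gives $\norm{W_\xi W_v^{\le k}-W^{\le k}_{\xi v}}_q\le\nu$. By Proposition~\ref{prop:key} and homogeneity,
\begin{equation}\label{eq:op}
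\norm{W_\xi T_v^{\le k}-T^{\le k}_{\xi v}}_q\le\nu .
\end{equation}

Next, $f^{=S}=(E_Sf)^{=S}=\sum_{U\subseteq S}(f^{=U})^{=S}$. For uniform $s\in\{\pm1\}^d$, the average $\Ex_s[(1+s)_Ss_U]$ is $1$ if $U\subseteq S$ and $0$ otherwise. So for every $u\in\C^d$ we have the exact identity
\[
T_u^{\le k}=\Ex_s\big[T^{\le k}_{u(1+s)}T_s^{\le k}\big].
\]
Use it for both $u$ and $\xi u$, and apply \eqref{eq:op} with $v=u(1+s)$. With $Y=\max_s\norm{T_s^{\le k}f}_q$, we get
\[
\norm{W_\xi T_u^{\le k}f-T^{\le k}_{\xi u}f}_q\le\nu Y .
\]

It remains to bound $Y$. Take $u=1$ and $\xi=zs$ with $|z|=c$. Since $W_\xi$ is a contraction, $\norm{T^{\le k}_{zs}f}_q\le\norm{f^{\le k}}_q+\nu Y$. Cauchy's estimate gives $Y\le2c^{-k}(\norm{f^{\le k}}_q+\nu Y)$. Hence $Y\le4c^{-k}\norm{f^{\le k}}_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_q=c/2$. For the lower bound, fix $r$ and apply Lemma~\ref{lem:eigen} with $u=1$ and $\xi=c_qr$. Since $W_\xi$ is a contraction, $\norm{T^{\le k}_{c_qr}f}_q\le(1+\nu)\norm{f^{\le k}}_q$.

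For the upper bound, take $u=2r$ and $\xi=(1+r)/2$. Then $\xi u=1+r$, and $\Ex_rT^{\le k}_{1+r}f=f^{\le k}$ by multilinearity. Averaging the lemma over $r$ gives $\norm{f^{\le k}}_q\le\norm{T^{\le k}_{2r}f}_q+\nu\norm{f^{\le k}}_q$.

Finally, for each fixed $r$ we have $\norm{W_{zcr}}_q\le1$ when $|z|\le1$. Rogosinski's theorem shows that $W^{\le k}_{c_qr}$ is a contraction. Proposition~\ref{prop:key} then gives $\norm{T^{\le k}_{c_qr}f}_q\le(1+\nu)\norm f_q$.
\end{proof}

To recover \eqref{eq:hopkins}, expand $T_rT_\rho$ by \eqref{eq:multilinear}. Replacing each $E_AE_B$ by $E_{A\cap B}$ turns it into $T_{\rho r}$. For $0\le\rho\le2$ this costs $2^{O(d)}\eta$ in operator norm, which is of the form $\nu$ when $k=d$.

\begin{proof}[Proof of Theorem~\ref{thm:rate} (Lower Bounds on $\rho_q$)]
Here we assume only $\delta\le\delta_q$. Let $1\le j\le k$.

If $j\le\sqrt{\ell d}$, then $2+j/\ell\le\kappa$. By Cauchy's estimate $W_r^{=j}$ has norm at most $c^{-j}$, so Proposition~\ref{prop:key} gives $\norm{T_r^{=j}f}_q\le\kappa^{O_q(j)}\norm f_q$. Proposition~\ref{prop:bessel} gives $\norm{T_r^{=j}f}_2^2\le O(\kappa)^j\norm f_2^2$.

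If $j>\sqrt{\ell d}$, then $\binom dj\le(e\kappa)^j$, and the same two bounds follow from $\norm{f^{=S}}_q\le2^{|S|}\norm f_q$. Now multiply by $\rho^j$ and sum the geometric series.
\end{proof}

\section{Sharp Global Hypercontractivity}\label{sec:hyp}

We turn to Theorem~\ref{thm:bonami}. The case $q=2$ follows from Theorem~\ref{thm:main}. By H\"older's inequality between $2$ and the least even integer above $q$, we may therefore assume that $q=2p$ with $p\ge2$ an integer. Put
\[
M=\max_{|S|\le k,\,x_S}\norm{f|_{x_S}}_2,\qquad Z=\Big\|\sum_{|S|\le k}(f^{=S})^2\Big\|_p^{1/2},\qquad\cM h=\max_{|S|\le k}|E_Sh| .
\]
Theorem~\ref{thm:main}, with $\varepsilon=\frac12$ and exponents $2$, $q$, $p$ and $p'=p/(p-1)$, gives
\begin{equation}\label{eq:three}
\sum_{|S|\le k}\norm{h^{=S}}_2^2\le2^{O(k)}\norm h_2^2,\qquad Z\le2^{O_q(k)}\norm{f^{\le k}}_q,\qquad\norm{\cM h}_t\le2^{O_q(k)}\norm h_t\quad(t=p,p').
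\end{equation}
For the last bound, note that $\cM h\le2^k\max_{|U|\le k}|h^{=U}|\le2^k\Ex_r|T_r^{\le k}h|$ pointwise. The first bound also holds in every link.

Let $\Lambda^q$ be the number of partitions of a $q$-element set. It is known that $\Lambda\le q/\ln q$ \cite{BT10}. We use the following Rosenthal inequality, proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:rosenthal}
Let $B\subseteq[d]$. For $i\in B$, let $v_i$ be a Euclidean vector-valued function of $x_i$ and $x_{[d]\setminus B}$, and put $G_i=|v_i|^2$. Then
\[
\Big\|\Big(E_B\Big|\sum_ir_iv_i\Big|^2\Big)^{1/2}\Big\|_q\le\Lambda\Big(\sum_i\Ex G_i\Big)^{1/2}+\Lambda\Big(\sum_i\norm{E_{\{i\}}G_i}_p^p\Big)^{1/q}+\nu\Big\|\sum_iG_i\Big\|_p^{1/2}.
\]
The same holds in every link.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bonami}]
Fix $1\le j\le k$ and a partition $[d]=B_1\sqcup\dots\sqcup B_j$. For $J\subseteq[j]$, let $\cB_J$ be the family of sets formed by choosing one element from each $B_b$ with $b\in J$. For $0\le m\le j$, $A\in\cB_{[m]}$ and $J\subseteq[m]$, put $V_m=\bigcup_{b>m}B_b$ and
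\[
F_A=\sum_{U\in\cB_{[j]\setminus[m]}}r_Uf^{=A\cup U},\qquad N_{m,J}^q=\sum_{I\in\cB_J}\Ex_{r,x}\Big(E_{I\cup V_m}\sum_{A\in\cB_{[m]},\,A\supseteq I}F_A^2\Big)^p .
\]
Thus $N_{0,\emptyset}=\norm{\sum_{S\in\cB_{[j]}}r_Sf^{=S}}_q$. We remove the blocks one at a time.

Let $J\subseteq[m-1]$. Fix $I\in\cB_J$, the values $x_{I\cup V_m}$, and the signs indexed by $V_m$. In the resulting link, apply Lemma~\ref{lem:rosenthal} with $B=B_m$ and $v_i=(F_{A\cup\{i\}})_{A\in\cB_{[m-1]},\,A\supseteq I}$. Then take the $q$-norm over the fixed data, with counting measure on $I$. The first two terms become $\Lambda N_{m,J}$ and $\Lambda N_{m,J\cup\{m\}}$. Each set in $\cB_{[m]}$ contains exactly one $I$, so the third term is at most $\nu\norm{\sum_{A\in\cB_{[m]}}F_A^2}_p^{1/2}$. By Minkowski's inequality in $r$ and \eqref{eq:cube}, this is at most $\nu q^{j/2}Z$. Hence
\[
N_{m-1,J}\le\Lambda(N_{m,J}+N_{m,J\cup\{m\}})+\nu Z,\qquad\text{and so}\qquad N_{0,\emptyset}\le\Lambda^j\sum_{J\subseteq[j]}N_{j,J}+\nu Z .
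\]

\begin{claim}\label{claim:local}
For each $J\subseteq[j]$ we have $N_{j,J}\le2^{O(k)}\norm f_2^{2/q}M^{1-2/q}+\nu Z$.
\end{claim}

Assume the claim, and choose the partition by placing each coordinate in a uniformly random block. A given $j$-set lies in $\cB_{[j]}$ with probability $j!/j^j\ge e^{-j}$. So $\norm{T_r^{=j}f}_q$ is at most $e^j$ times the average of $N_{0,\emptyset}$. Degree $0$ contributes $|\Ex f|\le\norm f_2^{2/q}M^{1-2/q}$. By Theorem~\ref{thm:main} and \eqref{eq:three},
\[
\norm{f^{\le k}}_q\le2\sum_{j\le k}2^j\norm{T_r^{=j}f}_q\le O(\Lambda)^k\norm f_2^{2/q}M^{1-2/q}+\nu\norm{f^{\le k}}_q .
\]
The last term is absorbed into the left side.
\end{proof}

\subsection{Auxiliary Proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:rosenthal}]
Normalize so that $\norm{\sum_iG_i}_p=1$. Then $\sum_i\norm{G_i}_p^p\le1$. Put $h_i=E_BG_i$. Expand the $q$th power of the left side, average over $r$, and use $|E_B\langle v_i,v_{i'}\rangle|\le\sqrt{h_ih_{i'}}$. This bounds it by a sum over the partitions of $[q]$ into parts of even size. A partition with sizes $2s_1,\dots,2s_m$ contributes
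\begin{equation}\label{eq:pattern}
\sum_{i_1,\dots,i_m\text{ distinct}}\Ex\prod_bh_{i_b}^{s_b}=m^m\,\Ex_{\mathcal C}\,\Ex\prod_bY_b,\qquad Y_b=\sum_{i\in C_b}h_i^{s_b}.
\end{equation}
Here $\mathcal C=(C_1,\dots,C_m)$ is a uniformly random assignment of $B$ to $m$ classes.

Fix $\mathcal C$. For $i\in C_b$ let $h_i'=E_{C_b}G_i$, and let $Y_b'=\sum_{i\in C_b}(h_i')^{s_b}$. Both $Y_b$ and $Y_b'$ have $(p/s_b)$-norm at most $1$. We claim that $\norm{Y_b-Y_b'}_{p/s_b}=O_q(\eta)$. For $i\in C_b$, the function $G_i$ does not depend on $x_{B\setminus C_b}$. If $s_b=1$, the claim is therefore Corollary~\ref{cor:lq} applied to $\sum_{i\in C_b}G_i$. The same corollary gives $\norm{h_i-h_i'}_p\le\eta\norm{G_i}_p$, so $\norm{\max_i|h_i-h_i'|}_p\le\eta$. If $s_b\ge2$, the claim follows by H\"older's inequality from
\[
|Y_b-Y_b'|\le s_b\max_i|h_i-h_i'|\,\Big(\sum_{i\in C_b}(h_i+h_i')\Big)^{s_b-1}.
\]

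Now $Y_b'$ depends only on $x_{C_b}$. When $m\ge2$, Corollary~\ref{cor:lq} gives $\norm{E_{B\setminus C_b}Y_b'-\Ex Y_b'}_{p/s_b}\le\eta$. Since $\sum_bs_b=p$, H\"older's inequality lets us replace each $Y_b$ by $Y'_b$, and then the $Y_b'$ by their means one at a time. Jensen's inequality gives $\Ex Y_b'\le\Ex Y_b$. Hence $\Ex\prod_bY_b\le\prod_b\Ex Y_b+O_q(\eta)$. Averaging over $\mathcal C$, we see that \eqref{eq:pattern} is at most
\[
\prod_b\sum_i\Ex h_i^{s_b}+O_q(\eta)\le\max\Big\{\sum_i\Ex h_i,\ \Big(\sum_i\norm{h_i}_p^p\Big)^{1/p}\Big\}^p+O_q(\eta),
\]
by log-convexity of norms on $B\times X$. Finally, $\Ex h_i=\Ex G_i$ and $\norm{h_i-E_{\{i\}}G_i}_p\le\eta\norm{G_i}_p$. Sum over the at most $\Lambda^q$ partitions and take $q$th roots.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:local}]
Let $V=\bigcup_{b\in J}B_b$. For $A,U\subseteq V$ of size at most $|J|$, define vectors indexed by $H\in\cB_{[j]\setminus J}$:
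\[
\phi_A=(f^{=A\cup H})_H,\qquad\psi_U=\sum_{A\subseteq U}\phi_A=\big((f|_{x_U})^{=H}\big)_H .
\]
The last equality is inclusion--exclusion, with components taken in the link of $x_U$. By \eqref{eq:three} in that link, $E_U|\psi_U|^2\le2^{O(k)}M^2$. Put $\Psi_I=E_I|\phi_I|^2$, so that $N_{j,J}^q=\sum_{I\in\cB_J}\Ex\Psi_I^p$. M\"obius inversion gives $\Psi_I\le4^k\max_{U\subseteq I}E_I|\psi_U|^2$.

We must pass from $E_I$ to $E_U$. Let
\[
e_{A,A'}=(E_V-E_{A\cup A'})\langle\phi_A,\phi_{A'}\rangle,\qquad\mathcal E=\max_{A,A'}\cM e_{A,A'} .
\]
The pointwise inner product depends only on $x_{A\cup A'}$ and $x_{[d]\setminus V}$. So Corollary~\ref{cor:lq}, \eqref{eq:three} and $p\ge2$ give
\[
\norm{\mathcal E}_p^p\le\nu\sum_{A,A'}\Ex\big[|\phi_A|^p|\phi_{A'}|^p\big]\le\nu\,\Ex\Big(\sum_A|\phi_A|^2\Big)^p\le\nu Z^{2p}.
\]
For $A,A'\subseteq U\subseteq I$ we have $(E_I-E_U)\langle\phi_A,\phi_{A'}\rangle=(E_I-E_U)e_{A,A'}$. Summing over $A,A'$ gives $E_I|\psi_U|^2\le E_U|\psi_U|^2+2\cdot4^k\mathcal E$. Hence $\Psi_I\le2^{O(k)}(M^2+\mathcal E)$, and by H\"older's inequality
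\[
N_{j,J}^q\le2^{O(kp)}\Big(M^{2p-2}\sum_I\Ex\Psi_I+\norm{\mathcal E}_p^{p-1}\Big\|\sum_I\Psi_I\Big\|_p\Big).
\]
By \eqref{eq:three}, $\sum_I\Ex\Psi_I\le2^{O(k)}\norm f_2^2$. For any $w\ge0$ we have $\Ex[w\sum_I\Psi_I]\le\Ex[\cM w\cdot\sum_I|\phi_I|^2]$. So duality and \eqref{eq:three} give $\norm{\sum_I\Psi_I}_p\le2^{O_q(k)}Z^2$. Taking $q$th roots proves the claim.
\end{proof}

\section{Optimality of the Threshold}\label{sec:lower}

Our examples are measures on $\{\pm1\}^d$. We write $\widehat h(S)$ for Walsh coefficients with respect to the \emph{uniform} measure. Efron--Stein components and norms still refer to $X$.

\begin{proposition}\label{prop:example}
Let $\ell$ exceed a large absolute constant. Let $j$ be even, and suppose $t=\min\{j/\ell,d/j\}\ge2$. There are an $(e^{-\ell}/d)$-product on $\{\pm1\}^d$, with density $1\pm O(e^{-2\ell})$ relative to the uniform measure, and a function $0<g\le2$ such that:
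\begin{enumerate}
\item[(i)] for every $|S|=j$, $\ |\widehat{g^{=S}}(S)|\ge\tau\coloneqq e^{-4j}\big(\frac{tj}{16d}\big)^{j/2}$;
\item[(ii)] $\norm{g^{=j}}_1\ge\Omega(t)^j$;
\item[(iii)] $\sum_{|S|\le j}g^{=S}(x)^2\le O(t)^j$ for every $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\beta=e^{-2\ell}$ and $\lambda=\sqrt{\ell/d}\le\frac12$. Let $X$ have density proportional to $w(x)=1-\beta\cos(\lambda\sum_ix_i)$, and let $g=1/w$. Averaging $w$ uniformly over the coordinates outside $R$ gives
\[
w_R=1-\beta(\cos\lambda)^{d-|R|}\cos\Big(\lambda\sum_{i\in R}x_i\Big),\qquad\text{and}\qquad E_Rg=1/w_R .
\]
So in any link, two coordinates $x_a,x_b$ have density $1+O(\beta\lambda)(x_a+x_b)+O(\beta\lambda^2)x_ax_b$. Their correlation is $O(\beta\lambda^2)\le e^{-\ell}/d$.

Let $m$ be a sum of $n$ independent uniform signs, so that $\cos^n\theta=\Ex_me^{\mathrm im\theta}$. Expanding $1/w_R$ as a geometric series, we obtain
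\begin{equation}\label{eq:exact}
g^{=S}=\sum_{n\ge0}\beta^n(\cos\lambda)^{n(d-|S|)}\,\Ex_m\prod_{i\in S}\big(e^{\mathrm im\lambda x_i}-\cos^n\lambda\big).
\end{equation}
For $|S|=j$, the product has Walsh coefficient $(\mathrm i\sin m\lambda)^j$ at $S$ and $(\cos m\lambda-\cos^n\lambda)^j$ at $\emptyset$. Since $j$ is even, in each case all terms of the series have the same sign.

We keep only the term $m=n=\lfloor\min\{j/\ell,\sqrt{d/\ell}\}\rfloor$. Here $n\ge2$ and $\frac12\sqrt{tj/d}\le n\lambda\le1$. Since $\cos\lambda\ge e^{-\lambda^2}$, this term has weight at least $(e^{-3\ell}/2)^n\ge e^{-4j}$. Now $\sin n\lambda\ge n\lambda/2$ gives (i). Taylor's formula gives $\cos^n\lambda-\cos n\lambda\ge(n\lambda)^2/5$. So the uniform mean of $g^{=j}$ is at least $\binom dje^{-4j}(tj/(20d))^j$, which gives (ii).

For (iii), the bound $|g^{=S}|\le2^{j+1}$ gives $O(d/j)^j$. Each factor of the product in \eqref{eq:exact} has modulus at most $2n\lambda$. By Minkowski's inequality, the square root of the sum in (iii) is therefore also at most
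\[
\sum_{n\ge0}e^{-2\ell n}\Big(\sum_{a\le j}\frac{(4n^2\ell)^a}{a!}\Big)^{1/2}\le e^{j/2}\sum_{n\ge0}e^{-2\ell n}\max\big\{1,2n\sqrt{\ell/j}\big\}^j\le O(j/\ell)^{j/2}.
\]
The last step uses $e^{-\ell n}n^j\le(j/\ell)^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate} (Upper Bounds on $\rho_q$)]
First let $\gamma\le\delta_q/d$. We may assume $\kappa\ge8$. Let $j$ be the largest even integer not exceeding $\min\{k,\sqrt{\ell d}\}$. Then $t=j/\ell\ge\kappa/2$. By \eqref{eq:cube}, Minkowski's inequality and part (i),
\begin{equation}\label{eq:test}
\norm{T^{\le k}_{\rho r}g}_q\ge\rho^j\bar q^{-j/2}\Big(\sum_{|S|=j}\norm{g^{=S}}_1^2\Big)^{1/2}\ge\Omega\big(\rho\sqrt{t/\bar q}\,\big)^j .
\end{equation}
Since $\norm g_q\le2$, this forces $\rho_q\le O(\sqrt{\bar q/\kappa})$.

Now let $1/d\le\gamma\le\frac12$. Draw a uniform sign $\sigma$, and then independent signs $x_i$ of mean $\sigma\sqrt\gamma$. In a link where $\sigma$ has mean $a$, two coordinates have correlation $\gamma(1-a^2)/(1-\gamma a^2)\le\gamma$. For $f=\sum_ix_i$ we have $\norm f_q=O_q(\sqrt\gamma\,d)$ and $f^{=\{i\}}=(1+(d-1)\gamma)x_i$. By \eqref{eq:cube}, $\norm{T^{\le k}_{\rho r}f}_q\ge\rho\bar q^{-1/2}\gamma d^{3/2}$, and the bound follows.
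\end{proof}

The example also limits the other inequalities. By (ii), one of $k=j-1$ and $k=j$ has $\norm{g^{\le k}}_q\ge\Omega(t)^j$. By (iii) and \eqref{eq:cube}, $\norm{T^{\le k}_{Ar}g}_q\le O(A^2\bar qt)^{j/2}$ for every $A\ge1$. Let $t$ be a large constant and $j\le d/t$ a large even integer. Then for $\gamma=e^{-j/t}/d$, both Theorem~\ref{thm:bonami} and the upper bound in Theorem~\ref{thm:main} fail, the latter even with $2$ replaced by $A$.

We close by treating \eqref{eq:hopkins} in its literal form.

\begin{proposition}\label{prop:literal}
For each $1<q<\infty$ there is $a_q>0$ with the following property. For all large $d$ and all $0<\rho\le1$, some $(d+1)$-partite $2^{-a_qd}$-product has a $\{\pm1\}$-valued function $F$ with $\norm{\widetilde{T_\rho F}}_q\ge\rho^22^{a_qd}$.
\end{proposition}
\begin{proof}
Fix a large constant $t_0$ depending on $q$. Use Proposition~\ref{prop:example} with $j=2\lfloor d/(2t_0)\rfloor$ and $\ell=j^2/d$. Then $t=d/j\ge t_0$ and $\tau=(4e^4)^{-j}$. Add a sign $x_0$ with $\Ex[x_0\mid x]=\theta g(x)$, where $\theta$ is a small absolute constant times $\rho\tau$. The joint density is $1\pm O(e^{-2\ell}+\theta)$, so the new complex is a $2^{-\Omega_q(d)}$-product.

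Let $F=x_0$. Then $T_\rho F=\rho x_0+(1-\rho)\theta\,T_\rho g$, and $|T_\rho g|\le2$. Conditioning on $x_0$ reweights the law of $x$ by $1\pm O(\theta)$. Hence, for $S\subseteq[d]$ of size $j$,
\[
(E_{S\cup\{0\}}-E_S)T_\rho F=\rho x_0-\rho\theta E_Sg+O(\theta^2).
\]
Every other term of $(T_\rho F)^{=S\cup\{0\}}$ omits a variable of $S$, and for the same reason $\widehat{E_Sg}(S)=\widehat{g^{=S}}(S)$. So the Walsh coefficient of $(T_\rho F)^{=S\cup\{0\}}$ at $S$ has modulus at least $\rho\theta\tau-O(\theta^2)=\Omega(\rho^2\tau^2)$. Arguing as in \eqref{eq:test} at degree $j+1$,
\[
\norm{\widetilde{T_\rho F}}_q\ge\Omega(\rho^2)\,\bar q^{-(j+1)/2}\,\tau^2\,t_0^{j/2}.
\]
This is $\rho^22^{\Omega_q(d)}$ when $t_0$ is large.
\end{proof}

\begin{thebibliography}{BHKL22}

\bibitem[AP23]{AP23} V.~L. Alev and O.~Parzanchevski. Sequential sweeps and high dimensional expansion. arXiv:2312.02089.

\bibitem[BHKL22]{BHKL22} M.~Bafna, M.~Hopkins, T.~Kaufman and S.~Lovett. Hypercontractivity on high dimensional expanders. STOC 2022. arXiv:2111.09444.

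\bibitem[BT10]{BT10} D.~Berend and T.~Tassa. Improved bounds on Bell numbers and on moments of sums of random variables. \emph{Probab. Math. Statist.} 30 (2010).

\bibitem[Bou80]{Bou80} J.~Bourgain. Walsh subspaces of $L^p$-product spaces. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1979--1980.

\bibitem[GLZ00]{GLZ00} E.~Gin\'e, R.~Lata{\l}a and J.~Zinn. Exponential and moment inequalities for $U$-statistics. \emph{High Dimensional Probability II}, 2000.

\bibitem[GLL22]{GLL22} T.~Gur, N.~Lifshitz and S.~Liu. Hypercontractivity on high dimensional expanders. STOC 2022. arXiv:2111.09375.

\bibitem[Hop24]{Hop24} M.~Hopkins. Hypercontractivity on HDX II: Symmetrization and $q$-norms. arXiv:2408.16687.

\bibitem[Hop26]{Hop26} M.~Hopkins. Toward a KKL theorem for any HDX. arXiv:2606.29449.

\bibitem[JSZ85]{JSZ85} W.~B. Johnson, G.~Schechtman and J.~Zinn. Best constants in moment inequalities for linear combinations of independent and exchangeable random variables. \emph{Ann. Probab.} 13 (1985).

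\bibitem[KLM23]{KLM23} N.~Keller, N.~Lifshitz and O.~Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356.

\bibitem[LSV05]{LSV05} A.~Lubotzky, B.~Samuels and U.~Vishne. Explicit constructions of Ramanujan complexes of type $\tilde A_d$. \emph{European J. Combin.} 26 (2005).

\bibitem[OD14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Zha21]{Zhao21} Y.~Zhao. \emph{Generalizations and Applications of Hypercontractivity and Small-Set Expansion}. PhD thesis, Carnegie Mellon University, 2021.

\end{thebibliography}
\end{document}
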